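\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\TT}{\mathrm{TT}}

\begin{document}

\title{Instability of warped product Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed Einstein manifold with positive scalar curvature which is a warped product, or which has a hypersurface orthogonal Killing field, is unstable unless it has constant curvature. The dimension is arbitrary and the fibres may collapse. This applies in particular to all of B\"ohm's metrics on spheres and products of spheres, and to the doubly warped Einstein metrics on $\mathbb{S}^{10}$ and $\mathbb{S}^{12}$.
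\end{abstract}

\maketitle

\section*{Introduction}

Let $(M^n,g)$ be a closed Einstein manifold with $\Ric=(n-1)g$, and let $\lambda(g)$ be the lowest eigenvalue of the Lichnerowicz Laplacian on trace-free, divergence-free symmetric $2$-tensors. The metric is \emph{unstable} if $\lambda(g)<2(n-1)$. It is then not a local maximum of the Hilbert-Einstein functional among metrics of constant scalar curvature and fixed volume, and it is dynamically unstable under Ricci flow, see \cite{CHI04,Kro15}.

Many inhomogeneous Einstein metrics are warped products $\bar g+N^2g_F$, possibly with a spherical fibre $F$ which collapses along a submanifold. A Riemannian product is unstable, since one factor can be inflated at the expense of the other. On the other hand the round sphere is a warped product, and it is stable. This raises the following question.

\begin{ques}\label{ques}
Apart from the metrics of constant curvature, is every closed Einstein warped product with positive scalar curvature unstable?
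\end{ques}

The problem goes back to Gibbons, Hartnoll and Pope \cite{GHP03}. They proved that B\"ohm's metrics \cite{Boh98} on $\mathbb{S}^3\times\mathbb{S}^2$ and $\mathbb{S}^3\times \mathbb{S}^3$ are unstable, found unstable modes numerically on $\mathbb{S}^5$, and argued that all of B\"ohm's metrics should have such modes. Batat, Hall and Murphy \cite{BHM21} proved instability for the warped products $B\times F$ of sufficiently low dimension, and for certain families in high dimension. To our knowledge the general case has remained open.

We answer Question \ref{ques} affirmatively. Warped products are defined precisely in Section \ref{sec:tensor}.

\begin{mthm}\label{thmA}
Let $(M^n,g)$, $n\geq3$, be a closed connected manifold with $\Ric=(n-1)g$. Assume that
\begin{itemize}
\item $(M,g)$ is a warped product, with or without collapsing fibres, or
\item $(M,g)$ is static: it has a nonzero Killing field whose dual $1$-form satisfies $\alpha\wedge d\alpha=0$.
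\end{itemize}
If $g$ does not have constant curvature, then $\lambda(g)<n$. In particular $g$ is \emph{unstable}.
\end{mthm}

The destabilizing tensors are explicit. A warped product has a canonical Killing tensor $N^4g_F$. When $\dim F\geq 2$, it suffices to apply the Weyl curvature to this tensor. When $\dim F=1$, which is the static case, the same choice works for $n\leq10$, and a weighted version works in all dimensions.

Besides B\"ohm's metrics, the theorem covers the metrics of Nienhaus-Wink on $\mathbb{S}^{10}$ \cite{NW23} and of Buttsworth-Hodgkinson on $\mathbb{S}^{12}$ \cite{BH24}, and the warped products built on the metrics of L\"u-Page-Pope \cite{LPP04}. It also shows that the cosmic no-hair conjecture of Boucher-Gibbons-Horowitz \cite{BGH84}, which fails in higher dimensions by \cite{GHP03}, holds in every dimension among semistable solutions, see Example \ref{exa:nohair}. The condition $\alpha\wedge d\alpha=0$ cannot be dropped, since $\mathbb{CP}^2$ is semistable.

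For B\"ohm's metrics, \cite{GHP03} predicts the stronger inequality $\lambda(g)<0$. We prove it for all of his non-product metrics on products of spheres, as a case of the next result. We do not prove it for his metrics on spheres, where we only obtain $\lambda(g)<n$.

\begin{mthm}\label{thmB}
Let $M^n=B\times F$ be closed and connected, and let $g=\bar g+N^2g_F$ satisfy $\Ric=(n-1)g$, with $N>0$ nonconstant. If $n\leq9$, then $\lambda(g)<0$.
\end{mthm}

The method comes from the work of Biquard and Ozuch \cite{BO23} on conformally K\"ahler, Einstein $4$-manifolds, which builds on an observation of Delay. We take two ideas from it. The first is to test stability with an operator $P$ on trace-free tensors which depends, in their setting, only on the conformal class; the test tensor then need not be divergence-free. The second is to produce the test tensor by pairing a harmonic object with a Killing object. For them these are two $2$-forms; here they are the Weyl curvature and $N^4g_F$. The closest work on static metrics is due to Ozuch \cite{Ozu26}, who destabilized noncompact Ricci-flat metrics with tensors quadratic in $d\alpha$ or in $\alpha$. Our static test tensor is a weighted combination of these two kinds.

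Section \ref{sec:P} introduces $P$ in any dimension. Section \ref{sec:tensor} contains the main computation. Fibres of dimension at least two are treated in Section \ref{sec:warped}, together with Theorem \ref{thmB}, and static metrics in Section \ref{sec:static}.

\section{The operator $P$}\label{sec:P}

Throughout, $(M^n,g)$ is closed and connected, $n\geq 3$ and $\Ric=(n-1)g$. Integrals are over $M$, with respect to the volume of $g$. On functions we use $\Delta=\tr\nabla^2$. We write $\delta=-\Div$ for the divergence of symmetric $2$-tensors, $\delta^*$ for its adjoint, and a subscript $0$ for trace-free parts. The action $\Rm$ of the curvature on symmetric $2$-tensors is normalized by $\Rm(g)=\Ric$. The Lichnerowicz Laplacian is
\[
\Delta_L=2L+2(n-1),\qquad\text{where}\quad L=\tfrac12\nabla^*\nabla-\Rm .
\]
A tensor is called TT if it is trace-free and divergence-free. The second variation of the Hilbert-Einstein functional in a TT direction $k$ is $-\int\langle Lk,k\rangle$, see \cite[Chapter 4]{Bes87}. The metric is \emph{semistable} if this is always nonpositive, that is if $\lambda(g)\geq2(n-1)$.

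We recall some standard facts. Every trace-free symmetric $2$-tensor has an $L^2$-orthogonal decomposition $k=k^{\TT}+\delta_0^*\xi$ with $k^{\TT}$ a TT tensor. The operator $L$ preserves trace-free tensors, multiples of $g$, and TT tensors. Finally, if $\Delta_H$ is the Hodge Laplacian on $1$-forms, then
\begin{equation}\label{eq:comm}
\begin{aligned}
L\delta_0^*\xi&=\tfrac12\delta_0^*\big(\Delta_H-2(n-1)\big)\xi,\\
\delta\delta_0^*\xi&=\tfrac12\big(\Delta_H-2(n-1)\big)\xi+\tfrac{n-2}{2n}\,d\delta\xi .
\end{aligned}
\end{equation}

We define a self-adjoint operator on trace-free symmetric $2$-tensors by
\begin{equation}\label{eq:P}
P=L-\kappa\,\delta_0^*\delta+\frac{n-2}2,\qquad \kappa=\frac{n}{2(n-1)} .
\end{equation}

\begin{prop}\label{prop:P}
We have $P(\nabla_0^2\varphi)=0$ for every function $\varphi$. For every trace-free $k$,
\begin{equation}\label{eq:Plower}
2\int\langle Pk,k\rangle\geq\big(\lambda(g)-n\big)\int|k^{\TT}|^2 .
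\end{equation}
In particular, $\int\langle Pk,k\rangle<0$ implies $\lambda(g)<n$, and $\int\langle(2P+n)k,k\rangle<0$ implies $\lambda(g)<0$.
\end{prop}

\begin{proof}
Applying (\ref{eq:comm}) to $\xi=d\varphi$, we get
\[
L\nabla_0^2\varphi=-\nabla_0^2\big(\tfrac12\Delta\varphi+(n-1)\varphi\big),\qquad
\kappa\,\delta_0^*\delta\nabla_0^2\varphi=-\nabla_0^2\big(\tfrac12\Delta\varphi+\tfrac n2\varphi\big),
\]
so $P\nabla_0^2\varphi=0$. If $\xi$ is coclosed and $k'=\delta_0^*\xi$, then (\ref{eq:comm}) gives $Lk'=\delta_0^*\delta k'$. Therefore
\[
\int\langle Pk',k'\rangle=(1-\kappa)\int|\delta k'|^2+\frac{n-2}2\int|k'|^2\geq0 .
\]
By the Hodge decomposition, any trace-free tensor can be written $k=k^{\TT}+k'+\nabla_0^2\varphi$ with $k'$ as above. The operator $P$ preserves TT tensors and equals $\frac12(\Delta_L-n)$ on them, so there are no cross terms and (\ref{eq:Plower}) follows. For the last assertion, if $\lambda(g)\geq0$ then the right hand side of (\ref{eq:Plower}) is at least $-n\int|k|^2$.
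\end{proof}

Expanding $\nabla(\varphi k)$ and $\delta(\varphi k)$, for a function $\varphi$ and a trace-free tensor $k$, gives the identity
\begin{equation}\label{eq:weight}
\int\langle P(\varphi k),\varphi k\rangle=\int\varphi^2\langle Pk,k\rangle+\tfrac12|d\varphi|^2|k|^2-\kappa\,|k(\nabla\varphi)|^2 .
\end{equation}

\begin{rem}
For $n=4$ we have $P=L-\frac23\delta_0^*\delta+\frac{\Scal}{12}$, which is the conformally invariant operator of \cite{BO23}. In other dimensions we do not claim or use conformal invariance. What remains true is that instability can be detected on any infinitesimal deformation of the conformal class, without computing its TT part. The operator $P$ is known in physics from the theory of partially massless spin two fields \cite{DN84}.
\end{rem}

\section{The test tensor}\label{sec:tensor}

\begin{defn}\label{def:warped}
We say that $(M^n,g)$ is a \emph{warped product} with fibre dimension $q$, where $1\leq q\leq n-1$, if outside a closed submanifold $Z$ we have
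\[
M\setminus Z=B\times F,\qquad g=\bar g+N^2g_F ,
\]
with $(F,g_F)$ closed of dimension $q$ and $N$ a positive function on $(B,\bar g)$, and if one of the following holds:
\begin{itemize}
\item[(a)] $Z$ is empty;
\item[(b)] $F$ is the unit sphere $\mathbb{S}^q$, the action of $SO(q+1)$ on $F$ extends to an isometric action on $M$, and $Z$ is its fixed point set and has codimension $q+1$.
\end{itemize}
\end{defn}

A warped product with $q=1$ is static. Conversely, suppose that $X$ is a nonzero Killing field with $\alpha\wedge d\alpha=0$, where $\alpha=X^\flat$, and let $Z$ be its zero set. On $M\setminus Z$ the metric is locally of the form $\bar g+N^2d\theta^2$, with $X=\partial_\theta$ and $N=|X|$. So we can treat together the warped products with $q\geq2$ and the static metrics, for which we put $q=1$.

Let $m=n-q$ and $c=q-1$. When $q\geq2$, the Einstein equation implies $\Ric_{g_F}=\mu g_F$ with
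\[
\mu=N\bar\Delta N+c\,|dN|^2+(n-1)N^2,
\]
see \cite[9.106]{Bes87}. In case (a) we see that $\mu>0$ by evaluating at a minimum of $N$. After rescaling $g_F$ and $N$, we may therefore assume in all cases that $\Ric_{g_F}=c\,g_F$.

On $M\setminus Z$, let $\pi=N^2g_F$ be the orthogonal projection on the fibres, viewed as a symmetric tensor, and write $dN^2=dN\otimes dN$. We define a symmetric tensor $E$ on the base by
\[
\bar\nabla^2N=N(E-\bar g),
\]
and we introduce the functions
\begin{gather*}
V=N^2,\qquad \sigma=|dN|^2,\qquad u=\sigma+V,\qquad w=1-u,\\
b=\frac{c+u}q=1-\frac wq,\qquad p=E(\nabla N,\nabla N).
\end{gather*}
On the round sphere, $E$ and $cw$ vanish.

The formulas for the connection and the curvature of a warped product give
\begin{gather}
\nabla^2N=N(E-\bar g)+\frac\sigma N\pi,\qquad
\Rm(\pi)=q(\bar g-E)+\frac{c(1-\sigma)}V\pi, \label{eq:hess}\\
\nabla_Y\pi=-\frac1N\big(\pi(Y)\otimes dN+dN\otimes\pi(Y)\big),\notag\\
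\Div\pi=-q\frac{dN}N,\qquad \nabla^*\nabla\pi=\frac2V\big(\sigma\pi-q\,dN^2\big). \label{eq:pi}
\end{gather}
The equation for $\mu$ now reads $V\tr E=cw$. From this and (\ref{eq:hess}) we obtain
\begin{gather}
du=2N\,E(\nabla N),\qquad\langle du,dV\rangle=4Vp,\qquad|dV|^2=4V\sigma, \label{eq:du}\\
N\Delta N=c+\sigma-(n-1)V,\qquad \Delta\log N=\frac cV-(n-1),\label{eq:lapN}\\
\Delta V=4\sigma+2c-2(n-1)V .\label{eq:lapV}
\end{gather}
Since $\langle d\sigma,dN\rangle=2N(p-\sigma)$, differentiating (\ref{eq:lapN}) gives
\begin{equation}\label{eq:dlap}
\langle d\Delta N,dN\rangle+(n-1)\sigma=2(p-\sigma)-\frac{(c+\sigma)\sigma}V .
\end{equation}
By the Bochner formula, $\frac12\Delta\sigma$ is the sum of (\ref{eq:dlap}) and of
\[
|\nabla^2N|^2=V|E|^2-2cw+mV+\frac{q\sigma^2}V .
\]
Adding (\ref{eq:lapV}), we find
\begin{equation}\label{eq:lapu}
\Delta u=2V|E|^2+4p-\frac{2c\,uw}V .
\end{equation}
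For $q=1$ this is the Robinson-Shen identity for static metrics \cite{She97}. Identities of this kind for general $q$ are used in \cite{HPW12}.

The Weyl curvature acts on symmetric tensors by $W(k)=\Rm(k)-(\tr k)g+k$. We define
\begin{equation}\label{eq:h}
h=-\frac1q\,W(V\pi)=VE-\frac{cw}q\,\pi,\qquad K=dN^2+b\,\pi ,
\end{equation}
where the second expression for $h$ comes from (\ref{eq:hess}). The tensor $h$ is trace-free. Again by (\ref{eq:hess}), we have $K+h=\frac12\nabla^2V+Vg$, and so
\begin{equation}\label{eq:Kh}
K_0+h=\tfrac12\nabla_0^2V .
\end{equation}
By Proposition \ref{prop:P}, $\int\langle Ph,h\rangle=\int\langle PK_0,K_0\rangle$. We will compute with $K$, which involves fewer derivatives.

The objects $V$, $\sigma$, $u$, $h$ and $K$ extend smoothly to $M$. Indeed, $V\pi$ equals $\alpha\otimes\alpha$ in the static case. In case (b) it equals $\sum\alpha_{ij}\otimes\alpha_{ij}$, where the $\alpha_{ij}$ are dual to the standard generators of $SO(q+1)$. Hence $V\pi$, $V$ and $h$ are smooth, and so are $\sigma$ by (\ref{eq:lapV}) and $K=\frac12\nabla^2V+Vg-h$. In case (b) the function $V$ is comparable to the square of the distance to $Z$, so that $1/V$ is integrable when $q\geq2$.

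\begin{rem}
On the Euclidean Schwarzschild metric, seen as a warped product with fibre $\mathbb{S}^2$, the tensor $W(V\pi)$ is a constant multiple of the destabilizing tensor of \cite{BO23}. Also $qE=\Ric_{\bar g}-(m-1)\bar g$, so $h$ is related to the Ricci variation of \cite{BHM21}.
\end{rem}

\begin{prop}\label{prop:rigid}
If $h=0$, then $g$ has constant curvature.
\end{prop}

\begin{proof}
By (\ref{eq:h}) we have $E=0$ and $cw=0$, so $\bar\nabla^2N=-N\bar g$. This excludes case (a), as one sees at a minimum of $N$. Let $o$ be a point of the (local) base where $N$ is maximal, and let $\rho$ be the distance to $o$. Integrating along geodesics gives $N=N(o)\cos\rho$ near $o$. Then $\bar\nabla^2\rho=\cot\rho\,(\bar g-d\rho^2)$, and therefore
\[
g=d\rho^2+\sin^2\!\rho\;g_{\mathbb{S}^{m-1}}+\cos^2\!\rho\;N(o)^2g_F .
\]
Either $F$ has dimension one, or $F$ is the unit sphere and $N(o)^2=u=1$. In both cases $g$ has curvature $1$ on an open set. Einstein metrics are real analytic \cite[5.26]{Bes87}, so this holds everywhere.
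\end{proof}

We now come to the main computation. Let
\[
\tau=\tr K=2u-V+c,\qquad\gamma=\frac{n-4}{4(n-1)},\qquad A=\frac1{2q}-\frac14-\frac2n-\frac{\gamma^2}\kappa .
\]

\begin{prop}\label{prop:main}
On $M\setminus Z$ we have
\begin{equation}\label{eq:pointwise}
\begin{split}
\langle PK_0,K_0\rangle={}&\Big(\frac\tau n-\frac b2\Big)\Delta u+\gamma\langle\nabla^2u,K_0\rangle-\frac14|du|^2\\
&+\Big(2c+\frac{6-n}2V\Big)p+cbw\Big(\frac{n-2}2-\frac cV\Big).
\end{split}
\end{equation}
Consequently, if $\Phi=\Phi(u)$ is a smooth function of $u$, then
\begin{equation}\label{eq:integrated}
\begin{split}
\int\Phi\langle PK_0,K_0\rangle={}&\int\Phi\Big\{A|du|^2+2(c+V)p+cbw\Big(\frac{n-2}2-\frac cV\Big)\Big\}\\
&+\int\Phi'\Big\{\Big(\frac b2-\frac\tau n\Big)|du|^2-\gamma K_0(\nabla u,\nabla u)\Big\}.
\end{split}
\end{equation}
\end{prop}

\begin{proof}
We begin with $\langle LK,K\rangle$. We have $\nabla^*\nabla dN=-d\Delta N-(n-1)dN$, and $\langle\Rm(dN^2),dN^2\rangle=0$ because $dN^2$ has rank at most one. Using (\ref{eq:hess}), (\ref{eq:pi}) and (\ref{eq:dlap}), we get
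\begin{align}
\langle2L(dN^2),dN^2\rangle&=-4\sigma(p-\sigma)+\frac{2\sigma^2(c+\sigma)}V-\frac12|d\sigma|^2,\notag\\
\langle2L(dN^2),\pi\rangle=\langle2L\pi,dN^2\rangle&=-\frac{2q\sigma^2}V+2q(p-\sigma),\notag\\
\langle2L\pi,\pi\rangle&=\frac{2q(q\sigma-c)}V .\label{eq:Lpi}
\end{align}
Since $\pi$ is parallel in the directions of the base, $2L(b\pi)=2bL\pi-\frac1q(\Delta u)\pi$. Adding up,
\[
\begin{split}
\langle2LK,K\rangle={}&-b\Delta u-\frac12|d\sigma|^2+4(qb-\sigma)(p-\sigma)\\
&+\frac2V\Big(\sigma(qb-\sigma)^2+c(\sigma^2-qb^2)\Big).
\end{split}
\]
Now $qb-\sigma=c+V$, and $|d\sigma|^2=|du|^2-8Vp+4V\sigma$ by (\ref{eq:du}). Substituting $\sigma=u-V$ also gives
\[
\sigma(c+V)^2+c(\sigma^2-qb^2)=-c^2bw-c^2V+V^2(\sigma-c).
\]
Therefore
\begin{equation}\label{eq:LK}
\langle LK,K\rangle=-\frac b2\Delta u-\frac14|du|^2+(2c+4V)p-(c+V)(2\sigma+c)-\frac{c^2bw}V .
\end{equation}
As $L(\varphi g)=-\big(\frac12\Delta\varphi+(n-1)\varphi\big)g$, removing the trace gives
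\begin{equation}\label{eq:LK0}
\langle LK_0,K_0\rangle=\langle LK,K\rangle+\frac\tau n\Big(\Delta u-\frac12\Delta V+(n-1)\tau\Big).
\end{equation}

We turn to the divergence. By (\ref{eq:pi}) and (\ref{eq:lapN}),
\[
\Div K=(\Delta N)\,dN+\frac12d\sigma-(c+u)\frac{dN}N=\frac12du-\frac{n+1}2dV .
\]
The coefficient $b$ was chosen to make this form exact. Subtracting $d\tau/n$, we find
\begin{equation}\label{eq:divK}
\kappa\Div K_0=\gamma\,du-\frac{n+2}4\,dV .
\end{equation}
With (\ref{eq:Kh}) it follows that
\[
PK_0=LK_0+\gamma\nabla_0^2u-\frac{n+2}2(K_0+h)+\frac{n-2}2K_0 .
\]
We pair this with $K_0$. We have $|K_0|^2=\sigma^2+qb^2-\tau^2/n$ and $\langle h,K_0\rangle=Vp-cbw$. By (\ref{eq:lapV}), we also have $-\frac12\Delta V+(n+1)\tau=n(2u+c)$. So (\ref{eq:LK0}) yields
\[
\begin{split}
\langle PK_0,K_0\rangle={}&\langle LK,K\rangle+\frac\tau n\Delta u+\gamma\langle\nabla^2u,K_0\rangle-\frac{n+2}2(Vp-cbw)\\
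&+\tau(2u+c)-2\sigma^2-2qb^2 .
\end{split}
\]
Formula (\ref{eq:pointwise}) now follows from (\ref{eq:LK}) and from the algebraic identity
\[
\tau(2u+c)-2\sigma^2-2qb^2-(c+V)(2\sigma+c)=2qb(u-b)=-2cbw .
\]

We multiply (\ref{eq:pointwise}) by $\Phi$ and integrate. Every term is integrable, since the only ones which may fail to be smooth on $M$ are $O(1/V)$ and carry a factor $c$. The first two terms involve only smooth objects, and we integrate them by parts using (\ref{eq:du}) and (\ref{eq:divK}):
\begin{align*}
\int\Phi\Big(\frac\tau n-\frac b2\Big)\Delta u&=\int\Phi\Big\{\Big(\frac1{2q}-\frac2n\Big)|du|^2+\frac4nVp\Big\}+\Phi'\Big(\frac b2-\frac\tau n\Big)|du|^2,\\
\gamma\int\Phi\langle\nabla^2u,K_0\rangle&=\int\Phi\Big\{-\frac{\gamma^2}\kappa|du|^2+\frac{(n+2)\gamma}\kappa Vp\Big\}-\gamma\Phi'K_0(\nabla u,\nabla u).
\end{align*}
Since $\gamma/\kappa=\frac{n-4}{2n}$, the total coefficient of $\Phi Vp$ is $\frac4n+\frac{(n+2)(n-4)}{2n}+\frac{6-n}2=2$. This proves (\ref{eq:integrated}).
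\end{proof}

\section{Instability of warped products with fibre dimension at least two}\label{sec:warped}

When $q\geq2$ we have $A\leq-\frac2n<0$ in every dimension, and no weight is needed.

\begin{thm}\label{thm:warped}
Let $(M^n,g)$ be a closed Einstein warped product with $\Ric=(n-1)g$ and $q\geq2$. Then the tensor $h$ defined by (\ref{eq:h}) satisfies
\begin{equation}\label{eq:warped}
\begin{split}
\int\langle Ph,h\rangle={}&A\int|du|^2-\frac12\int(V+c)V|E|^2\\
&-\frac c{2q}\int\Big(\frac{c(q-2)}V+q+n-2\Big)w^2 .
\end{split}
\end{equation}
In particular $\lambda(g)<n$, unless $g$ has constant curvature.
\end{thm}

\begin{exa}
For a Riemannian product we have $V=u=\frac c{n-1}$, $w=\frac m{n-1}$ and $E=\bar g$. The tensor $h=-b\,\pi_0$ is parallel and $Ph=-\frac n2h$. Both sides of (\ref{eq:warped}) are equal to $-\frac12b^2qm\operatorname{Vol}(M)$, and we recover the classical instability.
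\end{exa}

\begin{exa}\label{exa:bohm}
The metrics of \cite{Boh98} on spheres and products of spheres, and those of \cite{NW23,BH24}, have the form $ds^2+a_1(s)^2g_{\mathbb{S}^{d_1}}+a_2(s)^2g_{\mathbb{S}^{d_2}}$ with $d_1,d_2\geq2$. We take $N=a_2$. On $\mathbb{S}^{d_1+1}\times\mathbb{S}^{d_2}$ we are in case (a) of Definition \ref{def:warped}, and on $\mathbb{S}^{d_1+d_2+1}$ we are in case (b). So the round metric is the only semistable positive Einstein metric of this form, in any dimension.
\end{exa}

\begin{proof}[Proof of Theorem \ref{thm:warped}]
By (\ref{eq:Kh}) and by (\ref{eq:integrated}) with $\Phi=1$,
\begin{equation}\label{eq:start}
\int\langle Ph,h\rangle=\int A|du|^2+2Vp+2cp+cbw\Big(\frac{n-2}2-\frac cV\Big).
\end{equation}
The terms in $p$ have no sign, and we remove them with three identities. Inserting (\ref{eq:lapu}) in $\int V\Delta u=-4\int Vp$ and in $\int\Delta u=0$, we get
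\begin{align}
4\int Vp&=\int c\,uw-V^2|E|^2,\label{eq:id1}\\
2\int p&=\int\frac{c\,uw}V-V|E|^2.\label{eq:id2}
\end{align}
Next, (\ref{eq:du}) and (\ref{eq:lapN}) give $\Div(w\nabla\log N)=-2p+w\big(\frac cV-(n-1)\big)$. In case (b), the flux of $w\nabla\log N$ through the tube of radius $\varepsilon$ around $Z$ is $O(\varepsilon^{q-1})$, which tends to zero. Hence in both cases
\begin{equation}\label{eq:id3}
2\int p=\int w\Big(\frac cV-(n-1)\Big).
\end{equation}

In (\ref{eq:start}) we use (\ref{eq:id1}) for $\int Vp$, and the average of (\ref{eq:id2}) and (\ref{eq:id3}) for $\int p$. The result is
\[
\begin{split}
\int\langle Ph,h\rangle={}&A\int|du|^2-\frac12\int(V+c)V|E|^2\\
&+c^2\int\frac wV\Big(\frac{1+u}2-b\Big)+\frac c2\int w\big(u-(n-1)+(n-2)b\big).
\end{split}
\]
Since $u=1-w$ and $b=1-\frac wq$, the last two brackets are equal to $-\frac{q-2}{2q}w$ and $-\frac{q+n-2}qw$ respectively. This proves (\ref{eq:warped}).

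All the terms on the right of (\ref{eq:warped}) are nonpositive. If their sum vanishes, then $E=0$ and $w=0$, so $h=0$, and $g$ has constant curvature by Proposition \ref{prop:rigid}. Otherwise $\lambda(g)<n$ by Proposition \ref{prop:P}.
\end{proof}

When the fibres do not collapse, negative powers of $N$ are allowed. The tensor $N^r\pi_0$ is divergence-free for $r=-n$, and this is the variation used in \cite{GHP03,BHM21}. With the operator $P$ we are free to choose another exponent.

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $k=N^{-4}\pi_0$. From (\ref{eq:Lpi}) and (\ref{eq:lapN}) we have
\[
\langle\Delta_L\pi_0,\pi_0\rangle=\langle\Delta_L\pi,\pi\rangle=2q^2|d\log N|^2-2q\,\Delta\log N .
\]
Moreover $|\pi_0|^2=\frac{qm}n$, and $\Div k=-q\frac{n-4}nN^{-4}\,d\log N$ by (\ref{eq:pi}). Let $I=\int N^{-8}|d\log N|^2$, which is positive because $N$ is not constant. An integration by parts gives
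\begin{align*}
\int\langle\Delta_Lk,k\rangle&=\Big(\frac{16qm}n+2q^2-16q\Big)I=\frac{2q^2(n-8)}n\,I,\\
2\kappa\int|\delta k|^2&=\frac{q^2(n-4)^2}{n(n-1)}\,I .
\end{align*}
Since $2P+n=\Delta_L-2\kappa\,\delta_0^*\delta$, we obtain
\[
\int\langle(2P+n)k,k\rangle=\frac{q^2(n-10)}{n-1}\,I .
\]
This is negative for $n\leq9$, and Proposition \ref{prop:P} gives $\lambda(g)<0$.
\end{proof}

\section{Instability of static Einstein metrics}\label{sec:static}

We now suppose that $g$ is static, with Killing field $X$ and $\alpha=X^\flat$. Then $q=1$, $c=0$ and $b=u$. Comparing (\ref{eq:lapV}) with the Bochner formula $\Delta V=2|\nabla X|^2-2(n-1)V$, we see that
\[
u=|X|^2+\tfrac12|\nabla X|^2 .
\]
A nonzero Killing field does not vanish at a point together with its derivative, so $u$ is positive on all of $M$. In terms of $X$, the tensors of (\ref{eq:h}) are
\[
h=-W(\alpha\otimes\alpha)=VE,\qquad K_{ij}=\alpha_i\alpha_j+\nabla^a\alpha_i\nabla_a\alpha_j .
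\]

Here $A=\frac{n-10}{8(n-1)}$. The computation of (\ref{eq:start}) and (\ref{eq:id1}) remains valid, and gives
\[
\int\langle Ph,h\rangle=\frac{n-10}{8(n-1)}\int|du|^2-\frac12\int|h|^2 .
\]
This proves the instability for $n\leq10$. To reach all dimensions we divide $K$ by $\sqrt u$, which makes it homogeneous of degree one in $X$.

\begin{thm}\label{thm:static}
Let $(M^n,g)$ be closed and static, with $\Ric=(n-1)g$. Then the smooth tensor $k=u^{-1/2}K_0$ satisfies
\begin{equation}\label{eq:static}
\int\langle Pk,k\rangle\leq-\int\frac1u\Big(\frac38|h|^2+\frac1{2n}|du|^2\Big).
\end{equation}
In particular $\lambda(g)<n$, unless $g$ has constant curvature.
\end{thm}

\begin{exa}\label{exa:nohair}
Consider a static vacuum spacetime $-N^2dt^2+\bar g$ with positive cosmological constant, whose spatial slice is compact and is bounded by a connected horizon $\{N=0\}$. For a suitable period of $\theta$, the metric $N^2d\theta^2+\bar g$ closes up to a static Einstein metric on a closed manifold. The conjecture of \cite{BGH84} asserts that the spacetime is de Sitter, and B\"ohm's metrics provide counterexamples in higher dimensions \cite{GHP03}. By Theorem \ref{thm:static}, the Einstein metric associated with any counterexample is unstable.
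\end{exa}

\begin{proof}[Proof of Theorem \ref{thm:static}]
Let $z=\sigma/u\in[0,1]$ and $S=K_0/u$. Then
\[
\frac Vu=1-z,\qquad\frac\tau u=1+z,\qquad|S|^2=1+z^2-\frac{(1+z)^2}n .
\]
We apply (\ref{eq:weight}) with $\varphi=u^{-1/2}$, and then (\ref{eq:integrated}) with $\Phi=1/u$. This gives
\begin{equation}\label{eq:static1}
\begin{split}
\int\langle Pk,k\rangle=\int\frac1u\Big\{&\Big(A-\frac12+\frac{1+z}n+\frac{|S|^2}8\Big)|du|^2+2Vp\\
&+\gamma S(\nabla u,\nabla u)-\frac\kappa4|S(\nabla u)|^2\Big\}.
\end{split}
\end{equation}
Completing the square, the last two terms together are at most $\frac{\gamma^2}\kappa|du|^2$, and we note that $A+\frac{\gamma^2}\kappa=\frac14-\frac2n$.

To treat the term $2Vp$, we write (\ref{eq:lapu}) as $V\Delta u=2|h|^2+4Vp$. This is an identity between smooth functions on $M$, because $4Vp=\langle du,dV\rangle$. Dividing by $u$ and integrating by parts, we obtain
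\[
\int\frac{2Vp}u=\int\frac1u\Big(\frac{1-z}4|du|^2-\frac12|h|^2\Big).
\]
After these two substitutions in (\ref{eq:static1}), the coefficient of $|du|^2/u$ is
\[
-\frac14-\frac2n+\frac{1+z}n+\frac{1+z^2}8-\frac{(1+z)^2}{8n}+\frac{1-z}4=\frac{(1-z)^2}8-\frac{(3-z)^2}{8n}.
\]
As $3-z\geq2$, it follows that
\[
\int\langle Pk,k\rangle\leq\int\frac1u\Big\{\frac{(1-z)^2}8|du|^2-\frac1{2n}|du|^2-\frac12|h|^2\Big\}.
\]
Finally, (\ref{eq:du}) gives $|du|^2\leq4V\sigma|E|^2$, that is $(1-z)|du|^2\leq4z|h|^2$. Hence
\[
\frac{(1-z)^2}8|du|^2\leq\frac{z(1-z)}2|h|^2\leq\frac18|h|^2,
\]
and (\ref{eq:static}) follows.

If $g$ does not have constant curvature, then $h\neq0$ by Proposition \ref{prop:rigid}. So $\int\langle Pk,k\rangle<0$, and $\lambda(g)<n$ by Proposition \ref{prop:P}.
\end{proof}

Theorems \ref{thm:warped} and \ref{thm:static} together prove Theorem \ref{thmA}.

\end{document}
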